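\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\hp}{\hat\varphi}

\begin{document}

\title{Vibrational density of states of harmonic spheres at high dimensions: theory without the Wishart ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda and Shimada predicted the density of states and the contact number $z$ of jammed harmonic spheres from two inputs, a shifted Wishart ansatz for the Hessian and marginal stability. We treat the Euclidean model rigorously in the limit of large dimension $d$, with neither input. We first obtain the eigenvalue distribution simultaneously for all configurations that lie close to a random one and have bounded local coordination and stress. The ansatz gives this distribution if and only if the local contact number and the local pressure are uniform. We then prove that they are uniform at every step of a quench from random positions. Finally, a sum rule shows that the quench cannot end in a gapped state. If it settles in a stable state with pre-stress $e>0$, then $z/2d=(1-\sqrt e)^{-2}$. The limit $d\to\infty$ is taken before the long-time limit.
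\end{abstract}

\maketitle

\section{Introduction}

Much of the low-temperature physics of a solid is encoded in its vibrational density of states $D(\omega)$. Amorphous solids have many more soft modes than the Debye theory allows. Jammed packings of harmonic spheres~\cite{ohern} are the simplest systems in which this excess can be tuned, and it is explained there by their closeness to a mechanical instability~\cite{wyart,degiuli}.

Mean-field theories describe the soft modes by a Wishart matrix~\cite{parisi,franz}. Ikeda and Shimada~\cite{IS} turned this picture into parameter-free formulas for $D(\omega)$ and the contact number $z$, which agree well with simulations near jamming up to $d=9$~\cite{shimada}. They assumed the Wishart form and took marginal stability from replica theory. They left a derivation without the ansatz as an open problem.

The difficulty is that a packing is not a random spring network. Its contact directions, about $Nd^2$ numbers, are functions of only $Nd$ coordinates, and the contacts themselves are selected by the minimization. To our knowledge, all existing proofs of the Wishart law for spring networks assume independent directions.

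In this work, we study the Euclidean model itself and obtain three results for $d\to\infty$. Theorem~\ref{th:spec} gives the eigenvalue distribution for an arbitrary preparation protocol that moves the particles by a small fraction of a diameter and keeps the local coordination and stress bounded. It shows exactly when the ansatz is correct. Theorem~\ref{th:hom} proves the ansatz at every step of a quench, at any scaled density. Theorem~\ref{th:gap} shows that the quench cannot end in a gapped state, so that a stable final state is necessarily marginal.

Section~\ref{sec:set} defines the model and the quench. Section~\ref{sec:th} reviews earlier results and derives ours. Section~\ref{sec:sum} gives a summary and lists what remains unproved.

\section{Settings}
\label{sec:set}

We place $N$ spheres of unit diameter in a periodic cube of side $L$. The side diverges with $d$ at an arbitrary rate, so the thermodynamic limit may be taken first. The energy is
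\begin{equation}
V=\frac12\sum_{i<j}(1-|r_{ij}|)_+^2,\qquad r_{ij}=x_i-x_j,
\end{equation}
where $y_+=\max(y,0)$. Two particles touch, or form a contact, if $|r_{ij}|\le1$. We write $n_{ij}=r_{ij}/|r_{ij}|$ and $f_{ij}=(1/|r_{ij}|-1)_+$. The force on particle $i$ is $F_i=\sum_jf_{ij}r_{ij}$, and the Hessian is given by
\begin{equation}
v^T\HH v=\sum_{\rm contacts}\Big[(1+f_{ij})\big(n_{ij}\cdot(v_i-v_j)\big)^2-f_{ij}|v_i-v_j|^2\Big].
\end{equation}
If $\rho$ is its eigenvalue distribution, then $D(\omega)=2\omega\rho(\omega^2)$. Let $z_i$ be the number of contacts of particle $i$ and $p_i=\sum_jf_{ij}$ its local pressure. The contact number $z$ is the mean of $z_i$. The pre-stress of Refs.~\cite{shimada,IS} is $e=(d-1)\sum_ip_i/\sum_iz_i$.

The initial positions $x_i^0$ form a Poisson process with on average $\hp d$ points in a ball of unit radius. The packing fraction is thus $2^{-d}d\hp$, and $\hp>0$ is fixed.

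Fix $K\ge1$ and a sequence $\delta=\delta_d\to0$. A \emph{core} of a configuration is a set $A$ of at least $(1-\delta)N$ particles, with at most $\delta Nd$ contacts leaving it, such that every $i\in A$ obeys
\begin{equation}
|x_i-x_i^0|\le\delta,\qquad z_i\le Kd,\qquad \sum_jf_{ij}^2\le K/d.
\label{eq:core}
\end{equation}
These bounds imply $p_i\le K$. The last two are the natural scalings at large $d$. The first is generous, since the natural displacement is of order $d^{-1/2}$~\cite{MZ}. We measure $z$ and $e$ on the core, much as one discards rattlers. An overbar denotes the average over $A$, and $c_id$ is the number of contacts of $i$ inside $A$.

The \emph{quench} is the discrete-time descent
\begin{equation}
x_i^{t+1}=x_i^t+\Pi\big(\tau_tF_i^t+\xi_i^t\big),\qquad t=0,1,2,\dots
\label{eq:quench}
\end{equation}
The step sizes $\tau_t>0$ do not depend on $d$. The map $\Pi$ shortens any step longer than $\ell$ to length $\ell$, where $\ell\to0$ and $\ell\sqrt d\to\infty$. We will see that this cap is almost never reached. The noise $\xi_i^t$ has independent centered Gaussian components of variance $T_t/d^2$, with $d^{-1/4}\le T_t\le T_{\max}$. Any cooling schedule in this range is allowed. The choice $T_t=d^{-1/4}$ is a zero-temperature quench in the limit $d\to\infty$. The lower bound on $T_t$ serves only to keep gaps from accumulating at exactly zero.

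\section{Theory}
\label{sec:th}

\subsection{Summary of previous works}

The ansatz of Ref.~\cite{IS} is $\HH\simeq(z/d)(\mathcal W-e)$, where $\mathcal W$ is the Wishart matrix of $Nz/2$ Gaussian vectors. With $c=z/d$ and $p=ce$, its eigenvalue distribution is the shifted Marchenko--Pastur law
\begin{equation}
\rho_{c,p}(\lambda)=\Big(1-\frac c2\Big)_+\delta(\lambda+p)+\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{4\pi(\lambda+p)},
\qquad\lambda_\pm=(\sqrt c\pm\sqrt2)^2-p .
\label{eq:mp}
\end{equation}
The transform $g(\zeta)=\int\rho_{c,p}(d\lambda)/(\lambda+\zeta)$ and the bottom of the spectrum satisfy
\begin{equation}
\frac1g=\zeta-p+\frac{c}{1+2g},\qquad \lambda_{\min}(c,p)=(\sqrt c-\sqrt2)_+^2-p .
\label{eq:mpg}
\end{equation}

This form was derived for the perceptron in Ref.~\cite{franz}. For springs with independent directions on a random graph, the Marchenko--Pastur law was found by Parisi~\cite{parisi} and proved in Refs.~\cite{PC,DL}. Pernici~\cite{pernici} included a uniform pre-stress, and Ref.~\cite{benetti} studied the cavity equations at finite $d$. For actual spheres, Manacorda and Zamponi~\cite{MZ} obtained the law from dynamical mean-field theory in the unjammed phase, where $e=0$, under an assumption on the decay of the memory kernel.

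Stability alone bounds $z-2d$ from below by a multiple of $\sqrt e$, as argued by Wyart \emph{et al.}~\cite{wyart}. Saturation of this bound depends on the protocol: replica theory also predicts nonmarginal packings near glass close packing~\cite{ikeda26}. For spherical spin glasses, Huang and Sellke~\cite{HS} proved that Langevin dynamics does not reach gapped minima in bounded time, by perturbing the initial condition and the noise. Section~\ref{sec:marg} is in the same spirit, but rests on a sum rule for particles.

\subsection{Local structure of the initial configuration}

Call two particles \emph{candidates} if their initial distance is at most $b=1+2\delta$. Only candidates can touch inside a core. The mean number of candidates of a particle is $m=\hp d\,b^d=e^{o(d)}$. A \emph{typical particle}, labeled $0$, is one added at a uniformly random position. By the Mecke formula~\cite{LP}, its statistics give the expected fraction of particles with any given property.

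The \emph{ideal tree} is the branching process in which the children of each vertex form an independent Poisson process, of the same density, in the ball of radius $b$ around it.

\begin{lemma}
\label{lem:tree}
For fixed $R$, the candidate graph within $R$ edges of a typical particle, with its relative positions, can be coupled to coincide with the ideal tree of depth $R$, except with probability $e^{-\Omega(d)}$.
\end{lemma}

\begin{proof}
Explore the graph breadth first. Whenever part of a ball has been explored before, fill that part with independent points. This produces the ideal tree. It agrees with the true graph unless two nonadjacent vertices of the tree lie within distance $b$.

The separation of such a pair is $y+y'$, where $y'$ is uniform in the ball of radius $b$ and $y$ is an independent nonempty sum of such vectors. We have $|y|\le b/2$ with probability at most $2^{-d}$. Otherwise $|y+y'|\le b$ has probability at most $(15/16)^{d/2}$, because the intersection of the two balls lies in a ball of radius $b\sqrt{15/16}$. The expected number of pairs is $O(m^{2R})=e^{o(d)}$.
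\end{proof}

Next we show that no selection of contacts can spoil the isotropy around a particle. Take at most $Kd$ unit vectors $n_j$, weights $w_j\in[1/2,1]$, and $\sigma\in[1,d]$. Define
\begin{equation}
\gamma=\frac1d\tr\Big(\sigma+\sum_lw_ln_ln_l^T\Big)^{-1},\quad
a_j=n_j^T\Big(\sigma+\sum_{l\ne j}w_ln_ln_l^T\Big)^{-1}n_j,\quad
\Phi=\frac1d\sum_j|a_j-\gamma| .
\label{eq:phi}
\end{equation}
Both $\gamma$ and $a_j$ lie in $(0,1]$, so $\Phi\le K$.

\begin{lemma}
\label{lem:star}
Let $\epsilon=C(\delta+d^{-1}\log d)^{1/2}$ with $C$ large. With probability $1-o(1)$, a typical particle has the following property. The bound $\Phi\le\epsilon$ holds for every set of at most $Kd$ of its candidates, all unit vectors within $8\delta$ of their initial directions, and all $w$ and $\sigma$.
\end{lemma}

The proof plays concentration at speed $d^2$ against a union bound, an idea used for spin-glass Hessians by Subag~\cite{subag}.

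\begin{proof}
First fix the set, $w$ and $\sigma$. The initial directions are independent and uniform. For a fixed symmetric $Q$, the variance of $n^TQn$ is at most $2\|Q\|^2/d$. Removing one vector changes $\gamma$ by at most $1/d$. Hence $\E\Phi=O(d^{-1/2})$.

Let $B$ have columns $\sqrt{w_j}\,n_j$, and put $M=\sigma(\sigma+B^TB)^{-1}$. Then $M_{jj}=1/(1+w_ja_j)\ge1/2$. Differentiation shows that $M$ and $(\sigma+BB^T)^{-1}$ are $1$-Lipschitz functions of $B$ in the Frobenius norm. A change $\Delta B$ of the directions therefore changes the vector $(a_j)$ by at most $8\|\Delta B\|_F$, and $\gamma$ by at most $d^{-1/2}\|\Delta B\|_F$. So $\Phi$ has Lipschitz constant $\Lambda=9Kd^{-1/2}$.

A $\Lambda$-Lipschitz function of independent uniform unit vectors exceeds its mean by $y$ with probability at most $\exp[-(d-2)y^2/2\Lambda^2]$~\cite{ledoux}. Here the exponent is of order $d^2y^2$.

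With probability at least $1-1/d$, there are at most $dm$ candidates. The number of sets, multiplied by the size of a grid of mesh $1/d$ for $(w,\sigma)$, is then $\exp[O(\delta d^2+d\log d)]$. The union bound gives $\Phi\le\epsilon/2$ on all of them. Leaving the grid changes $\Phi$ by $O(1/d)$, since the matrix inverse is monotone. Turning each vector by $8\delta$ changes it by $O(\delta)$.
\end{proof}

\subsection{Eigenvalue distribution}

For a core $A$ and $\zeta\ge3K+1$, consider the equations
\begin{equation}
\frac1{g_i}=\zeta-p_i+\frac1d\sum_{j\sim i}\frac1{1+g_i+g_j},\qquad i\in A,
\label{eq:qve}
\end{equation}
where $j\sim i$ runs over contacts inside $A$. The corresponding iteration contracts $[0,1]^A$ in the maximum norm, so it has a unique solution there. Equations of this type are known for Gram matrices with independent entries and a variance profile~\cite{HLN}.

\begin{theorem}
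\label{th:spec}
There are events $\Omega_d$, which depend only on the initial positions and have probability tending to one, with the following property. For each $d$, take initial positions in $\Omega_d$ and any configuration that has a core. Then the eigenvalue distributions of $\HH$ are tight. If they converge to $\rho$ along a subsequence, then $\rho$ is supported on $[-K,\infty)$ and
\begin{equation}
\int\frac{\rho(d\lambda)}{\lambda+\zeta}=\lim_{d\to\infty}\overline{g_i(\zeta)},\qquad\zeta\ge3K+1 .
\end{equation}
\end{theorem}

This transform determines $\rho$. The configuration may depend on the initial positions in any way. In particular, it may be an exact local minimum of $V$.

\begin{proof}
Let $\Omega_d$ be the event that all but $o(N)$ particles have the property of Lemma~\ref{lem:star} and a tree neighborhood of radius $R$. Here $R\to\infty$ slowly enough. By the two lemmas and Markov's inequality, its probability tends to one.

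\emph{Step 1: the pre-stress.} Define $\HH'$ on the core by
\begin{equation}
v^T\HH'v=\sum_{{\rm contacts\ in\ }A}\big(n_{ij}\cdot(v_i-v_j)\big)^2-\sum_{i\in A}p_i|v_i|^2 .
\end{equation}
Restrict $\HH$ to $A$ and delete the unit springs that leave $A$. By interlacing, the eigenvalue counting function changes by at most $2\delta Nd$. The resulting matrix differs from $\HH'$ in two ways. The terms $f_{ij}n_{ij}n_{ij}^T$ have total trace norm at most $2KN$. The off-diagonal blocks $f_{ij}I_d$ have total squared Frobenius norm at most $KN$, by Eq.~(\ref{eq:core}). By Lidskii's inequality, they shift the eigenvalues by $O(d^{-1/2})$ on average. Thus $\HH$ and $\HH'$ have the same limiting distributions. Tightness and the support follow because $\HH'\ge-K$ and its mean eigenvalue is at most $K$.

\emph{Step 2: cavity equations.} Put $\sigma_i=\zeta-p_i\ge1$. On the directed contacts of the core, consider
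\begin{equation}
a_{i\to j}=n_{ij}^T\Big(\sigma_i+\sum_{l\sim i,\,l\ne j}w_{l\to i}\,n_{il}n_{il}^T\Big)^{-1}n_{ij},\qquad
w_{i\to j}=\frac1{1+a_{i\to j}} .
\label{eq:cav}
\end{equation}
If all incoming $\log w$ change by at most $\theta$, so does $\log a_{i\to j}$. Since $a_{i\to j}\le1$, the outgoing $\log w$ changes by at most $\theta/2$. There is therefore a unique solution with weights in $[1/2,1]$. Let $\gamma_i$ and $\Phi_i$ be given by Eq.~(\ref{eq:phi}) with $\sigma_i$ and the weights $w_{j\to i}$.

Suppose that the neighborhood of $i$ of radius $R$ is a tree. The block $G_{ii}$ of $G=(\zeta+\HH')^{-1}$ satisfies
\begin{equation}
y^TG_{ii}y=\max_v\big[2y\cdot v_i-v^T(\zeta+\HH')v\big].
\end{equation}
It increases if we delete all springs outside the neighborhood. It decreases if we pin all particles at distance $R$ or more. In both cases, Schur complements on the tree give Eq.~(\ref{eq:cav}), with boundary weights in $[1/2,1]$. The contraction then gives $d^{-1}\tr G_{ii}=\gamma_i+O(2^{-R})$. It remains to compare $\gamma_i$ with $g_i$.

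\emph{Step 3: reduction to scalars.} Each contact in the core joins two candidates, and its direction has turned by at most $8\delta$. Lemma~\ref{lem:star} holds for all weights, so it applies to $w_{j\to i}$ however these were produced. Hence $\overline{\Phi_i}\to0$.

Put $\psi(a,a')=a/(1+a+a')$. The Sherman--Morrison formula and Eq.~(\ref{eq:qve}) give, respectively,
\begin{equation}
1=\sigma_i\gamma_i+\frac1d\sum_{j\sim i}\psi(a_{i\to j},a_{j\to i}),\qquad
1=\sigma_ig_i+\frac1d\sum_{j\sim i}\psi(g_i,g_j).
\end{equation}
Both partial derivatives of $\psi$ are at most one in absolute value. Subtracting the two equations and summing over $i$, we find
\begin{equation}
(\zeta-K)\sum_i|\gamma_i-g_i|\le\frac2d\sum_i\sum_{j\sim i}|a_{i\to j}-g_i|\le2\sum_i\Phi_i+2K\sum_i|\gamma_i-g_i| .
\label{eq:sub}
\end{equation}
Since $\zeta-3K\ge1$, the average of $|\gamma_i-g_i|$ tends to zero.
\end{proof}

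\begin{corollary}
\label{cor:iff}
In the setting of Theorem~\ref{th:spec}, let $\overline{c_i}\to c$ and $\overline{p_i}\to p$. The eigenvalue distribution converges to $\rho_{c,p}$ if and only if the variances of $c_i$ and $p_i$ over the core tend to zero. If they do, and the configurations are local minima with $p>0$, then $e=p/c<1$ and
\begin{equation}
\lim_{d\to\infty}\frac z{2d}\ge\frac1{(1-\sqrt e)^2}.
\label{eq:bound}
\end{equation}
\end{corollary}

\begin{proof}
Let $g$ be the transform in Eq.~(\ref{eq:mpg}). The subtraction used in Eq.~(\ref{eq:sub}) gives $\sum_i|g_i-g|\le\sum_i(|c_i-c|+|p_i-p|)$. This proves sufficiency.

For necessity, put $\kappa_i=c_i-p_i$ and write Eq.~(\ref{eq:qve}) as
\begin{equation}
\frac1{g_i}=\zeta+\kappa_i-\frac1d\sum_{j\sim i}\frac{g_i+g_j}{1+g_i+g_j}.
\end{equation}
Expand in $1/\zeta$. The coefficients are bounded local polynomials in the $\kappa_i$, and the remainders are uniform in $d$. They must match those of $g$ in the limit. The coefficient of $\zeta^{-3}$ in $\overline{g_i}$ is $\overline{\kappa_i^2}+2\overline{c_i}$, whereas that in $g$ is $\kappa^2+2c$, with $\kappa=c-p$. So the variance of $\kappa_i$ vanishes, and we may set $\kappa_i=\kappa$ in the higher coefficients.

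The coefficient of $(\zeta+\kappa)^{-5}$ in $g_i$ is then $8c_i+6c_i^2+(2/d)\sum_{j\sim i}c_j$. Its average is $8\overline{c_i}+8\overline{c_i^2}$, which must tend to $8c+8c^2$. So the variance of $c_i$ vanishes, and with it that of $p_i$.

Finally, $\HH\ge0$ at a local minimum. Hence $\lambda_{\min}(c,p)\ge0$, which is Eq.~(\ref{eq:bound}).
\end{proof}

\subsection{Homogeneity during a quench}

We now show that the quench meets the conditions of Corollary~\ref{cor:iff}.

\begin{theorem}
\label{th:hom}
Every sequence of dimensions has a subsequence along which the following holds for each fixed $t$. There are constants $c^t\le(t+1)\hp$ and $p^t$ such that, with probability tending to one, the configuration at step $t$ has a core on which $\overline{|c_i-c^t|}+\overline{|p_i-p^t|}=o(1)$. Consequently, the eigenvalue distribution of its Hessian $\HH_t$ converges in probability to $\rho_{c^t,p^t}$.
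\end{theorem}

Fix a number of steps $k$ and set $\delta=k\ell$. Because of the cap, only candidates can touch, and the trajectory of a particle up to step $k$ depends only on the candidate graph within $k$ edges of it. By Lemma~\ref{lem:tree}, we may run the quench on the ideal tree, with forces along its edges only. Constants below may depend on $k$ but not on $d$. We write $u_i^t=x_i^t-x_i^0$. An event is \emph{overwhelming} if it fails with probability smaller than every power of $d$.

Put $Y=(\log d)^{2/3}$. Call a pair \emph{listed} if its initial distance is at most $1+2Y/d$. A particle has on average at most $\hp de^{2Y}=d^{1+o(1)}$ listed neighbors.

By the Mecke formula, the tree seen from an edge consists of two independent copies joined by a symmetrically distributed vector. The expected number of listed neighbors of the root at which an event fails is therefore $\E[1_{\rm fails\ at\ root}\times\text{listed degree}]$. So an event that is overwhelming at the root holds overwhelmingly at all vertices within any fixed number of listed edges. We call this \emph{re-rooting}.

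Let $S_i$ be the set of particles that have touched $i$ up to step $t$. Particle $i$ is \emph{good} at step $t$ if, for all $s\le t$,
\begin{enumerate}
\item[(a)] $|u_i^s|\le C_td^{-1/2}$, and the cap was not reached on the way;
\item[(b)] $|S_i|\le C_td$, every $j\in S_i$ has $|r_{ij}^0|\le1+Y/d$, and the matrix with columns $r_{ij}^s$, $j\in S_i$, has norm at most $C_t$;
\item[(c)] $\sum_j(f_{ij}^s)^2\le C_t/d$ and $\max_jf_{ij}^s\le C_t(\log d)^2/d$.
\end{enumerate}
It is \emph{safe} if every particle within $k+3$ listed edges is good. Note that moving each of $O(d)$ columns by $O(d^{-1/2})$ changes a matrix norm by only $O(1)$.

\begin{lemma}
\label{lem:lip}
Compare two runs, unprimed and primed, that differ only in the noise on particle $0$, in its initial position (by at most $d^{-2}$), or, on the tree, in some branches attached to it. Let $\phi^s$ and $\phi'^s$ be the total forces on $0$ from the branches that are not shared. If $0$ is safe at step $t-1$ in both runs, then
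\begin{equation}
\Big(\sum_i|x_i^t-x_i'^t|^2\Big)^{1/2}\le C\Big[|x_0^0-x_0'^0|+\sum_{s<t}\big(|\xi_0^s-\xi_0'^s|+|\phi^s|+|\phi'^s|\big)\Big],
\end{equation}
where $i$ runs over $0$ and its shared listed neighbors.
\end{lemma}

\begin{proof}
Use the graph of pairs listed in both runs. By (b), it contains every shared pair near $0$ that touches in either run. Let $v_i=x_i^s-x_i'^s$. For such a pair, dropping the indices,
\begin{equation}
fr-f'r'=(f-f')r+f'(v_i-v_j),\qquad |f-f'|\le C|(r+r')\cdot(v_i-v_j)| .
\end{equation}
The inequality holds because $f$ is a Lipschitz function of $|r|^2$ for $|r|\ge1/2$. By (a), $|r-r'|=O(d^{-1/2})$. By (b), the matrices with columns $r_{ij}$ or $r'_{ij}$, over $j\in S_i\cup S_i'$, then have bounded norm. Also $p_i'=O(1)$, by (b) and (c).

It follows that the $\ell^2$ norm of the difference of the shared forces, on a ball around $0$, is at most $C$ times the $\ell^2$ norm of $v$ on the ball larger by one edge. The map $\Pi$ is $1$-Lipschitz. Iterating on the balls of radius $t+1-s$ gives the claim.
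\end{proof}

\begin{lemma}
\label{lem:good}
For suitable constants $C_t$, the root is overwhelmingly safe at every step $t\le k$.
\end{lemma}

\begin{proof}
We first describe how contacts arrive. Let $\bar u_j^s$ be the displacement that child $j$ would have if its branch were cut from the root. These trajectories are independent copies of $u_0^s$, and are independent of the initial positions of the children. Child $j$ follows $\bar u_j$ up to and including the step at which it first touches the root.

Consider the set of pairs (initial position, branch) that would first touch the root at step $s$. It is determined by the noise on the root and by the branches that touched earlier, and it is disjoint from the earlier sets. Given those data, the children in it are therefore still Poisson. For a fixed branch, the map from the initial position to $r_{0j}^s$ preserves volume. Hence the new partners at step $s$ are a subset of a fresh \emph{batch}. A batch is a Poisson number, with mean $\hp d$, of independent vectors uniform in the unit ball, each carrying an independent branch.

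We use two standard facts~\cite{vershynin}. A uniform unit vector $n$ satisfies $\Pr(|n\cdot v|>y|v|)\le2e^{-dy^2/2}$. A matrix with $O(d)$ independent such columns overwhelmingly has bounded norm.

We now argue by induction on $t$. All bounds below hold overwhelmingly. By re-rooting, it suffices to show that the root is good.

(a) This is trivial at $t=0$. Otherwise, (b) and (c) at step $t-1$ give $|F_0^{t-1}|=O(d^{-1/2})$. The noise is also $O(d^{-1/2})$, so the cap is not reached. This proves (a) for the root. It then holds for its listed neighbors and for the cut branches of all batch members.

(b) The size of $S_0$ is dominated by a Poisson variable with mean $(t+1)\hp d$. A member of batch $s$ with vector $r$ has $r_{0j}^0=r-v$. Here $v=u_0^s-\bar u_j^s$ is independent of $r$ and has length $O(d^{-1/2})$. Thus $|r\cdot v|\le Y/2d$, except with probability $e^{-\Omega(Y^2)}$. This gives $|r_{0j}^0|\le1+Y/d$ for all members. At every step up to $t$, the vector $r_{0j}$ of a partner is within $O(d^{-1/2})$ of its batch vector, which gives the norm bound.

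(c) Let $j$ first touch at step $s\le t$, in direction $n_j$. Since $|r_{0j}^t|\ge n_j\cdot r_{0j}^t$,
\begin{equation}
1-|r_{0j}^t|\le\big(1-|r_{0j}^s|\big)+|n_j\cdot(u_0^t-u_0^s)|+|n_j\cdot(\bar u_j^t-\bar u_j^s)|+|u_j^t-\bar u_j^t| .
\label{eq:four}
\end{equation}
After multiplication by $d$, the first and third terms are independent across a batch. They have exponential tails, the third once restricted to branches obeying (a). Each of the two terms therefore has maximum $O((\log d)^2/d)$. By Hoeffding's inequality after truncation, each has sum of squares $O(1/d)$.

Apply Lemma~\ref{lem:lip} at $j$, with and without the branch containing $0$. It bounds the fourth term by $C\sum_{s'<t}f_{0j}^{s'}$, which obeys the same two bounds by induction.

The second term has sum of squares $O(1/d)$, by (a) and the norm bound for the batches. For its maximum, note that we have just shown $|n_j\cdot(u_j^t-u_j^s)|=O((\log d)^2/d)$ for every partner $j$ of the root. Re-rooting at $j$ exchanges the two particles and gives the same bound for $u_0$. This proves (c).
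\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
By Lemmas~\ref{lem:tree} and \ref{lem:good}, the expected fraction of unsafe particles is smaller than every power of $d$. A contact can leave the set of good particles only from an unsafe one, and a good particle has $O(d)$ contacts. So the good particles form a core with probability tending to one. It remains to show that $z_0/d$ and $p_0$ concentrate at step $t$.

Give each child of the root one of $d$ colors at random. Let the $a$th \emph{coordinate} consist of the branches of color $a$ and the $a$th components of the noise on the root. These $d$ coordinates are independent. Put $\eta=d^{-1/5}$, and let $\mathcal G$ be the event that
\begin{itemize}
\item the root is safe, and every component of its noise is at most $(\log d)/d$ in size;
\item each color has at most $2\hp e^{2Y}$ listed children;
\item at most $d^{0.95}$ listed children have $\big||r_{0j}^t|-1\big|\le\eta/d$.
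\end{itemize}

The probability of $\mathcal G$ tends to one. Only the last condition needs an argument. At $t=0$, the count is Poisson with mean $O(\eta d)$. For $t\ge1$, condition on everything but $\xi_0^{t-1}$. If the cap is not reached, then $r_{0j}^t=y_j+\xi_0^{t-1}$ with $y_j$ fixed. Given also the part of the noise transverse to $y_j$, a near contact confines the parallel component to an interval of length $O(\eta/d)$. This has probability $O(\eta/\sqrt{T_{t-1}})=O(d^{-0.075})$. Markov's inequality gives the claim.

Take two outcomes in $\mathcal G$ that differ in $O(\sqrt d)$ coordinates. They differ by at most $d^{1/2+o(1)}$ listed children. By (b) and (c), these children exert a total force of at most $d^{-3/4+o(1)}$. The noises differ by at most the same amount. Lemma~\ref{lem:lip} and (b) then give
\begin{equation}
\sum_j\big(|r_{0j}^t|-|r_{0j}'^t|\big)^2\le d^{-3/2+o(1)},
\end{equation}
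where $j$ runs over the shared children that touch in either outcome. It follows that
\begin{equation}
|p_0-p_0'|\le d^{-1/4+o(1)},\qquad |z_0-z_0'|\le d^{1/2+o(1)}+d^{0.95}+\eta^{-2}d^{1/2+o(1)}=o(d).
\end{equation}

In a product of $d$ probability spaces, any two events of probability at least $\alpha$ contain outcomes that differ in at most $\sqrt{2d\log(1/\alpha)}$ coordinates~\cite{marton}. Apply this to an upper and a lower tail of $p_0$, each intersected with $\mathcal G$. Any two fixed quantiles of $p_0$ then differ by $o(1)$, and the same holds for $z_0/d$.

The medians are bounded, so a diagonal subsequence makes them converge for all $t$. Their limits are $c^t$ and $p^t$, and the batches give $c^t\le(t+1)\hp$. Corollary~\ref{cor:iff} completes the proof.
\end{proof}

\subsection{Marginal stability and contact number}
\label{sec:marg}

We work along the subsequence of Theorem~\ref{th:hom} and write $\lambda_t=\lambda_{\min}(c^t,p^t)$. We assume that the steps are small enough not to overshoot the stiffest mode:
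\begin{equation}
\tau_t(2c^t+4)\le1 .
\label{eq:step}
\end{equation}
For example, $\tau_t=1/[4+2(t+1)\hp]$ satisfies this at every density and has $\sum_t\tau_t=\infty$.

\begin{theorem}
\label{th:gap}
Under Eq.~(\ref{eq:step}), for every $k$,
\begin{equation}
\sum_{t<k}\tau_t\lambda_t\le0 .
\label{eq:nogap}
\end{equation}
\end{theorem}

A gap would erase the dependence of the final positions on the initial ones. The proof shows that, on average, a particle remembers its initial position perfectly.

\begin{proof}
\emph{Step 1: the sum rule.} We return to the periodic cube. Fix all the noise and all initial positions except that of the typical particle. Regard $u_0^k$ as a function of $x_0^0$, on the set $U$ of positions for which $0$ is safe at step $k$.

Lemma~\ref{lem:lip} gives a bounded Lipschitz constant between points of $U$ closer than $d^{-2}$. For more distant points we use $|u_0^k|\le\delta$. So $u_0^k$ is $d^2$-Lipschitz on $U$. Extend each component to a periodic $d^2$-Lipschitz function on the cube. The divergence of the extension integrates to zero and is at most $d^3$ in size. At almost every point of $U$ where $u_0^k$ is differentiable, the two functions have the same derivatives. Since $0$ is overwhelmingly safe,
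\begin{equation}
\E\Big[1_{\rm safe}\,\frac1d\tr\frac{\partial x_0^k}{\partial x_0^0}\Big]=1+o(1).
\label{eq:sum}
\end{equation}

\emph{Step 2: the Jacobian.} Almost surely, no good particle has a gap exactly equal to zero, because its initial position and its noise have densities. A small change of $x_0^0\in U$ therefore spreads only along contacts, among good particles for which the cap is inactive. So the derivative in Eq.~(\ref{eq:sum}) exists. It is the $00$ block of
\begin{equation}
J=(1-\tau_{k-1}\tilde\HH_{k-1})\cdots(1-\tau_0\tilde\HH_0),
\end{equation}
where $\tilde\HH_t$ is $\HH_t$ with the rows and columns of the particles that are not good set to zero.

By (b) and (c), $\|\tilde\HH_t\|$ is bounded by a constant. Unsafe particles thus contribute $o(1)$ to the normalized trace of $J$, and Eq.~(\ref{eq:sum}) becomes $\E[\tr J/Nd]\to1$.

\emph{Step 3: comparison with the spectra.} By interlacing and Theorem~\ref{th:hom}, the eigenvalue distribution of $\tilde\HH_t$ converges in probability to $\rho_{c^t,p^t}$. Its moments converge too, because the norm is bounded. H\"older's inequality for Schatten norms gives
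\begin{equation}
1\le\prod_{t<k}\Big(\int|1-\tau_t\lambda|^k\rho_{c^t,p^t}(d\lambda)\Big)^{1/k}.
\end{equation}
Since $\lambda_+\le2c^t+4$, Eq.~(\ref{eq:step}) implies $0\le1-\tau_t\lambda\le e^{-\tau_t\lambda_t}$ on the support. This proves Eq.~(\ref{eq:nogap}).
\end{proof}

If $\sum_t\tau_t=\infty$, Theorem~\ref{th:gap} gives $\liminf_t\lambda_t\le0$. No such quench converges to a state with a gapped spectrum, whatever the density and the cooling schedule. A jammed packing, on the other hand, is mechanically stable. The two inequalities together determine its contact number.

\begin{corollary}
\label{cor:marg}
Assume Eq.~(\ref{eq:step}) and $\sum_t\tau_t=\infty$. Suppose that the quench settles in a stable state under pressure, meaning that $(c^t,p^t)\to(c,p)$ with $p>0$ and $\lambda_{\min}(c,p)\ge0$. Then $\lambda_{\min}(c,p)=0$. With $z/d=c$ and $e=p/c$, this reads
\begin{equation}
\frac z{2d}=\frac1{(1-\sqrt e)^2}.
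\label{eq:z}
\end{equation}
\end{corollary}

\begin{proof}
A positive limit of $\lambda_t$ would contradict Eq.~(\ref{eq:nogap}). Hence $(\sqrt c-\sqrt2)_+^2=ce>0$, which is Eq.~(\ref{eq:z}).
\end{proof}

Ikeda and Shimada remarked that their formula for $z(e)$ contains no reference to the protocol. Corollary~\ref{cor:marg} explains this for quenches from random positions. For other homogeneous minima with a core, we obtain the inequality (\ref{eq:bound}).

\subsection{Vibrational density of states}

Theorem~\ref{th:hom} gives the whole spectrum at every step of the quench, including its unstable part, in terms of the current $z$ and $e$. For a homogeneous local minimum with $e>0$, Corollary~\ref{cor:iff} and Eq.~(\ref{eq:mp}) give
\begin{equation}
D(\omega)=\frac{\omega\sqrt{(\lambda_+-\omega^2)(\omega^2-\lambda_-)}}{2\pi(\omega^2+ez/d)},\qquad\lambda_-\le\omega^2\le\lambda_+ .
\end{equation}
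In the final state of Corollary~\ref{cor:marg}, we have $\lambda_-=0$ and $\lambda_+=8/(1-\sqrt e)$. Therefore
\begin{equation}
D(\omega)=\frac{\omega^2\sqrt{(1-\sqrt e)^3\,[\,8-(1-\sqrt e)\,\omega^2\,]}}{2\pi\,[\,2e+(1-\sqrt e)^2\omega^2\,]} .
\label{eq:dos}
\end{equation}
Equations (\ref{eq:z}) and (\ref{eq:dos}) are the predictions of Ref.~\cite{IS}, obtained here without the ansatz and without replicas. When the local contact number or pressure is not uniform, the ansatz fails, and the spectrum is given by Eq.~(\ref{eq:qve}) instead.

\section{Summary}
\label{sec:sum}

We have determined the Hessian spectrum of Euclidean harmonic spheres as $d\to\infty$, for all configurations with a core at once. The shifted Wishart law holds exactly when the local contact number and pressure are uniform. We proved that this is so at every step of a quench from random positions, and that the quench cannot converge to a gapped state. A stable final state under pressure must therefore obey Eqs.~(\ref{eq:z}) and (\ref{eq:dos}).

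Three points remain open. First, we did not prove that the quench settles in a stable state. This is the hypothesis of Corollary~\ref{cor:marg}, and the three theorems do not use it. Second, we took $d\to\infty$ before $t\to\infty$. Theorem~\ref{th:spec} covers the exact minimum reached at fixed $d$ whenever that minimum has a core, but we did not show that it has one. Third, our results concern the limiting distribution. They do not describe a vanishing fraction of the modes, such as phonons and quasi-localized modes, or the $1/d$ corrections seen in Ref.~\cite{IS}.

\end{document}
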